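\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\X}{\mathfrak X}
\newcommand{\up}{\mathbin{\uparrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sm}{sm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Maximal \( \X \)-subgroups of symmetric groups and Wielandt's problem for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
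\maketitle

\begin{abstract}
Let \( \X \) be a class of finite groups closed under subgroups, quotients and extensions. The main problem in Wielandt's program is to describe the submaximal \( \X \)-subgroups of simple groups. We treat the alternating groups of degree other than six, for every \( \X \). We parametrize the conjugacy classes of maximal \( \X \)-subgroups of \( \Sym_n \) by sums of words whose letters are primitive groups, subject to four local conditions. We then determine the letters in terms of the primitive almost simple groups and the irreducible maximal \( \X \)-subgroups of \( \GL_d(p) \). As an application, we show that almost all classes of maximal \( \X \)-subgroups of \( \Alt_n \) are nonpronormal, unless \( \X \) consists of \( p \)-groups for one prime \( p \) or contains every finite group.
\end{abstract}

\section{Introduction}

The subject of this article is H.~Wielandt's problem of describing the submaximal \( \X \)-subgroups of finite simple groups.\footnote{All groups below are finite. Permutation groups are identified when they are permutation isomorphic.} We study it for the alternating groups and for all complete classes \( \X \) at once. We show how the maximal \( \X \)-subgroups of a symmetric group are assembled from primitive ones, decide exactly which assemblies are \( \X \)-maximal, and give necessary and sufficient conditions for \( \X \)-maximality in each type of primitive group. As an application, we find all complete classes whose submaximal subgroups in simple groups are pronormal. Some remarks on the sources and the limits of the method are collected at the end.

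Let us recall where the problem comes from. A nonempty class \( \X \) is \textit{complete} \cite{Wie4,Wie3} if it contains the subgroups and quotients of its members, and every extension of one member by another. The set of subgroups of \( G \) that are maximal among its \( \X \)-subgroups is denoted by \( \m_\X(G) \). A subgroup \( E \) of \( G \) is a \textit{submaximal \( \X \)-subgroup}, written \( E\in\sm_\X(G) \), if \( G \) is subnormal in some group \( G^* \) and \( E=G\cap K \) for some \( K\in\m_\X(G^*) \).

At the Santa Cruz conference, Wielandt \cite{Wie3} proposed to study \( \m_\X(G) \) through the submaximal \( \X \)-subgroups of the composition factors of \( G \). The foundation of this program is the strong Wielandt--Hartley theorem, proved by D.~Revin, S.~Skresanov and A.~V.~Vasil'ev \cite{RSV}. It implies that a submaximal \( \X \)-subgroup is determined up to conjugacy by its projections on the factors of a subnormal series. W.~Guo and Revin \cite{GR1,GRsurv} showed how to construct \( \m_\X(G) \) inductively once \( \sm_\X(S) \) is known for simple groups \( S \). Finding \( \sm_\X(S) \) is therefore regarded as the central problem of the program \cite[Section~1.4]{GRV}. For a nonabelian simple group \( S \),
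\begin{equation}\label{aut}
\sm_\X(S)=\{H\cap S\mid H\in\m_\X(\Aut(S))\}
\end{equation}
by \cite[5.3]{Wie3}. So for \( \Alt_n \), \( n\ne6 \), the task is to find \( \m_\X(\Sym_n) \).

Several classical theorems are special cases of this task. For the class of solvable groups, C.~Jordan \cite{Jor} reduced it to the irreducible maximal solvable subgroups of \( \GL_d(p) \) and went on to study those; see M.~Korhonen's book \cite{Kor}. If \( \X \) consists of the groups whose composition factors are smaller than \( \Alt_n \), we get the problem on maximal subgroups of \( \Sym_n \), solved by M.~Liebeck, C.~Praeger and J.~Saxl \cite{LPS}. The Hall subgroups were found by P.~Hall \cite{Hall} and J.~Thompson \cite{Th}. For a general complete class, the closest results known to us concern subgroups \textit{of odd index}. These were classified by K.~Korotitskii and Revin \cite{KR} and by Revin \cite{Rev} in the solvable case, and by A.~S.~Vasil'ev and Revin \cite{VR} for every \( \X \) containing a group of order two. We impose no condition on the index.

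Fix a complete class \( \X \) that contains a nontrivial group but not all groups. Let \( \pi \) be the set of primes dividing the orders of \( \X \)-groups, so that every solvable \( \pi \)-group lies in \( \X \). Put
\[ p_0=\min\pi,\qquad \mu=\max\{k\mid \Sym_k\in\X\}. \]
For permutation groups \( A \) on \( \Delta \) and \( B \) on \( I \), let \( A+B \) be their direct product acting on the disjoint union of \( \Delta \) and \( I \). Let \( A\wr B \) be their wreath product acting on \( \Delta\times I \), with \textit{fibres} \( \Delta\times\{i\} \). The operation \( \wr \) is associative, and \( A\wr(B+C)=A\wr B+A\wr C \).

\begin{definition}
\normalfont
A group \( H\le\Sym(\Omega) \) is \textit{saturated} if \( H\in\m_\X(\Sym(\Omega)) \). A \textit{letter} is a saturated primitive group of degree at least \( 2 \). A \textit{word} is a group \( P_1\wr\dots\wr P_r \), where the \( P_i \) are letters; the empty word is \( \Sym_1 \). A letter \( P \) of degree \( k \) is \textit{extendable} if \( P+\Sym_1 \) lies in a transitive \( \X \)-subgroup of \( \Sym_{k+1} \).
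\end{definition}

\begin{definition}
\normalfont
A sum of words \( w_1+\dots+w_t \) is \textit{admissible} if it satisfies the following conditions, in which \( a,b\ge2 \) and the word \( u \) may be empty.
\begin{enumerate}[(A)]
\item No word occurs \( p_0 \) or more times.
\item No summand has consecutive letters \( \Sym_a \), \( \Sym_b \) with \( ab\le\mu \).
\item No two summands have the form \( u\wr\Sym_a \), \( u\wr\Sym_b \) with \( a+b\le\mu \).
\item No two summands have the form \( u \), \( u\wr P \) with \( P \) an extendable letter.
\end{enumerate}
\end{definition}

\begin{theorem}[Reduction to primitive groups]\label{Words}
The maximal \( \X \)-subgroups of \( \Sym_n \) are exactly the admissible sums of words of total degree \( n \). Two of them are conjugate if and only if they consist of the same sequences of letters with the same multiplicities.
\end{theorem}

Thus, when \( 2\in\pi \), every obstruction to maximality is visible on two consecutive letters or on two orbits. Theorem~\ref{Words} does not depend on the classification of finite simple groups (CFSG). The next two theorems do. We write \( A\up B \) for the wreath product in its product action on \( \Delta^I \). The terminology for primitive groups is recalled in Section~\ref{Primitive}.

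\begin{theorem}[The letters]\label{Letters}
If \( 2\le n\le\mu \), then \( \Sym_n \) is the only letter of degree \( n \). A primitive group \( P \) of degree \( n>\mu \) is a letter if and only if one of the following holds.
\begin{enumerate}[{\normalfont (I)}]
\item \( P=V\rtimes L \) is affine, \( V=\mathbb F_p^d \), \( p\in\pi \), and \( L\in\m_\X(\GL(V)) \). Moreover, \( L \) preserves no decomposition \( V=V_1\oplus\dots\oplus V_l \) with \( 5\le|V_1|\le\mu \).
\item \( P \) is almost simple and basic, its socle \( T \) lies in \( \X \), and \( P/T \) is a Hall \( \pi \)-subgroup of \( N_{\Sym_n}(T)/T \). Moreover, \( P \) normalizes no simple \( \X \)-group \( T_1 \) with \( T<T_1\le\Sym_n \).
\item \( P=T^k.(O\times Q) \) is diagonal, where \( T\in\X \) is nonabelian simple, \( O \) is a Hall \( \pi \)-subgroup of \( \Out(T) \), and \( Q \) is a letter of degree \( k \).
\item \( P=A\up w \), where \( A \) is an almost simple or diagonal letter of degree \( a \), and \( w \) is a nonempty word satisfying {\normalfont (B)} whose first letter has degree \( b \) with \( a^b>\mu \).
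\end{enumerate}
\end{theorem}

Cases (III) and (IV) are recursive in the degree. The nonbasic almost simple groups and the inclusions \( T<T_1 \) needed in (II) were determined in \cite{LPS}. Two kinds of data are taken as given: the primitive almost simple groups, as in \cite{LPS}, and the irreducible members of \( \m_\X(\GL_d(p)) \), as in Jordan's reduction. We do not classify the latter. They belong to Wielandt's problem for the linear groups, and (I) shows that no description of \( \m_\X(\Sym_n) \) can avoid them.

\begin{theorem}[The extendable letters]\label{Extend}
A letter \( P \) of degree \( k \) is extendable if and only if \( 2\in\pi \) and one of the following holds.
\begin{enumerate}[{\normalfont (i)}]
\item \( P=\Sym_k \) and \( k<\mu \).
\item \( k=q \) is a prime power, \( P\le\AGaL_1(q) \) and \( \PSL_2(q)\in\X \).
\item \( k=2^d-1 \) and \( P \) is a subgroup of \( \GL_d(2) \) acting on the nonzero vectors.
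\item \( P \) is a point stabilizer, acting on the remaining points, in one of the \( 2 \)-transitive groups \( \Sp_{2d}(2) \) with \( d\ge3 \), \( M_{12} \), \( M_{24} \), \( HS \), \( Co_3 \), and this group lies in \( \X \). Here \( k+1=2^{2d-1}\pm2^{d-1} \), \( 12 \), \( 24 \), \( 176 \), \( 276 \), respectively.
\end{enumerate}
\end{theorem}

For example, the class of \( \{2,3,5\} \)-groups has \( \mu=6 \), and \( \Sym_{10} \) has seven classes of maximal \( \{2,3,5\} \)-subgroups:
\begin{gather*}
\PGaL_2(9),\quad \Sym_2\wr\Sym_5,\quad \Sym_5\wr\Sym_2,\quad \Sym_6+\Sym_4,\\
\AGL_2(3)+\Sym_1,\quad \Sym_3\wr\Sym_3+\Sym_1,\quad \Sym_4\wr\Sym_2+\Sym_2.
\end{gather*}

For the alternating groups we obtain the following answer to Wielandt's problem.

\begin{corollary}\label{Submax}
Let \( n\ge5 \) and \( n\ne6 \). The submaximal \( \X \)-subgroups of \( \Alt_n \) are exactly the groups \( H\cap\Alt_n \), where \( H \) is an admissible sum of degree \( n \). Different sums give subgroups that are not conjugate in \( \Sym_n \). If \( 2\in\pi \), then the \( \Sym_n \)-class of \( H\cap\Alt_n \) splits into two \( \Alt_n \)-classes if and only if \( H\le\Alt_n \).
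\end{corollary}

A subgroup \( E \) of \( G \) is \textit{pronormal} if \( E \) and \( E^g \) are conjugate in \( \langle E,E^g\rangle \) for every \( g\in G \). Answering a question from \cite{Wie3}, Guo and Revin \cite{GR3} proved that submaximal \( \pi \)-subgroups of minimal nonsolvable groups are pronormal. They conjectured that submaximal subgroups are pronormal in every simple group (see \cite{GRsurv}). B.~Li and Revin \cite{LR} found counterexamples for particular classes. We show that the conjecture fails for every class with at least two primes, and that its failure is typical.

\begin{corollary}\label{Pronormal}
Suppose that \( |\pi|\ge2 \). There are constants \( \varepsilon,\kappa>0 \), depending on \( \X \), such that for all sufficiently large \( n \) the group \( \Alt_n \) has
\begin{enumerate}[{\normalfont (i)}]
\item at least \( \exp(n^\varepsilon) \) conjugacy classes of maximal \( \X \)-subgroups;
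\item at most \( \exp(\kappa\log^3 n) \) conjugacy classes of pronormal submaximal \( \X \)-subgroups.
\end{enumerate}
In particular, the proportion of pronormal classes in \( \m_\X(\Alt_n) \) tends to zero.
\end{corollary}

So the conjecture is true only in the obvious cases: for the class of trivial groups, the classes of \( p \)-groups, and the class of all groups.

\section{The proof of the reduction to primitive groups}\label{Reduction}

The constructions \( A+B \), \( A\wr B \) and \( A\up B \) (the last with \( |\Delta|\ge2 \)) give an \( \X \)-group exactly when \( A,B\in\X \), and they are strictly increasing in each argument. Hence
\begin{equation}\label{mono}
\text{if } A+B,\ A\wr B \text{ or } A\up B \text{ is saturated, then so are } A \text{ and } B.
\end{equation}

\begin{lemma}\label{Necessary}
Every saturated group is an admissible sum of words.
\end{lemma}
\begin{proof}
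Let \( H \) be saturated. If \( H \) is intransitive, then \( H\le A+B \), where \( A \) and \( B \) are the groups induced on an orbit and on its complement. If \( H \) is transitive and imprimitive, then \( H\le A\wr B \), where \( A \) is induced on a nontrivial block by its stabilizer and \( B \) is induced on the block system. In both cases \( A,B\in\X \), so equality holds and \( A \), \( B \) are saturated. By induction on the degree, \( H \) is a sum of words.

By (\ref{mono}), saturation is preserved when we pass to a subsum, cancel a common initial segment of all summands, or replace a single word by an initial segment. A violation of (A), (B), (C) or (D) would therefore make one of the following groups saturated:
\begin{itemize}
\item the trivial group of degree \( p_0 \);
\item \( \Sym_a\wr\Sym_b \) or \( \Sym_a+\Sym_b \), of degree at most \( \mu \);
\item \( P+\Sym_1 \) with \( P \) extendable.
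\end{itemize}
Each of these is properly contained in an \( \X \)-group of the same degree.
\end{proof}

\begin{lemma}\label{Blocks}
Let \( H \) be a sum of words, and let \( \Gamma \) be a part of an \( H \)-invariant partition. Then either \( \Gamma \) is a union of orbits, or \( \Gamma \) is a fibre of \( u\wr v \), where \( u\wr v \) is a summand split into an initial and a final segment. Moreover, the permutation group \( H \) determines its summands as sequences of letters.
\end{lemma}
\begin{proof}
A subgroup of \( H \) that fixes a point of \( \Gamma \) stabilizes \( \Gamma \). Applying this to the summands, we see that \( \Gamma \) is a union of orbits as soon as it meets two of them.

Suppose that \( \Gamma \) lies in the orbit of a summand \( P_1\wr\dots\wr P_r \). We use induction on \( r \), the case \( r=0 \) being clear. Write the summand as \( u\wr P_r \). If \( \Gamma \) lies in one fibre, then it is a block of \( u \), and induction applies. Otherwise the first observation, applied to the copies of \( u \), shows that \( \Gamma \) is a union of at least two fibres. Since \( P_r \) is primitive, \( \Gamma \) is the whole orbit.

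Consequently, the blocks of this summand through a given point form a chain \( \Gamma_0\subset\dots\subset\Gamma_r \). The letter \( P_i \) is recovered as the group induced by the stabilizer of \( \Gamma_i \) on the translates of \( \Gamma_{i-1} \) inside \( \Gamma_i \).
\end{proof}

\begin{lemma}[Jordan]\label{Jordan}
{\rm \cite[Theorem~13.2]{WieP}}
Let \( K \) be primitive of degree \( n \). Suppose that a subgroup of \( K \) acts primitively on a set of \( k \) points, \( 1<k<n \), and fixes all other points. Then \( K \) is \( (n-k+1) \)-transitive.
\end{lemma}

\textbf{Proof of Theorem~\ref{Words}.}
By Lemmas~\ref{Necessary} and~\ref{Blocks}, it remains to show that an admissible sum \( H \) of degree \( n \) is saturated. We argue by induction and may assume that \( n\ge2 \). Note that subsums of \( H \) and initial segments of its summands are admissible, and that cancelling a common first letter preserves admissibility. Choose a saturated group \( K\ge H \). We prove that \( K=H \).

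\smallskip
\textit{Case 1: \( K \) is intransitive.} Then \( K=K_1+K_2 \), and accordingly \( H=H_1+H_2 \) with subsums \( H_i\le K_i \). By induction \( H_i \) is saturated, so \( H_i=K_i \).

\smallskip
\textit{Case 2: \( K \) is transitive and imprimitive.} By Lemma~\ref{Necessary}, \( K=Q\wr K_1 \) for a letter \( Q \) of degree less than \( n \). Let \( \Sigma \) be the set of fibres and \( \Gamma\in\Sigma \). By Lemma~\ref{Blocks}, the group induced on \( \Gamma \) by its stabilizer in \( H \) is a subsum of \( H \) or an initial segment of a summand. It is saturated by induction and lies in \( Q \), so it equals \( Q \). Since \( Q \) is primitive, \( \Gamma \) lies in a single \( H \)-orbit and is a fibre for the first letter of the corresponding word, that letter being \( Q \).

This holds for all \( \Gamma\in\Sigma \). Therefore \( H=Q\wr H_1 \), where \( H_1\le K_1 \) is the admissible sum induced on \( \Sigma \). By induction \( H_1=K_1 \), and so \( |H|=|K| \).

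\smallskip
\textit{Case 3: \( K \) is primitive.} If \( H=1 \), then \( n<p_0 \) by (A), whence \( K=1 \), which is absurd. So \( H \) has a nonempty summand. Call \( \Delta \) a \textit{bottom block} if it is a fibre of a summand \( P\wr v \) with \( P \) a letter. Then \( H \) contains a copy of \( P \) supported on \( \Delta \). Distinct bottom blocks are disjoint. If \( H \) is a letter, there is nothing to prove. Otherwise Lemma~\ref{Jordan} shows that \( K \) is \( 2 \)-transitive. Hence \( |K| \) is even and \( p_0=2 \).

If there is only one bottom block, then \( H \) is the sum of a letter \( P \) and some empty words. By (A), \( H=P+\Sym_1 \). Now \( K \) shows that \( P \) is extendable, contrary to (D).

So there are at least two bottom blocks, and one of them, \( \Delta \), has size \( k\le n/2 \). By Lemma~\ref{Jordan}, \( K \) is \( (k+1) \)-transitive. Choose \( g\in K \) such that \( \Delta\cap\Delta^g \) is a single point. Take elements of \( K \) supported in \( \Delta \) and in \( \Delta^g \), respectively, that move this point. Their commutator is a \( 3 \)-cycle. As \( K \) is \( 3 \)-transitive, it contains \( \Alt_n \), and \( 2\in\pi \) gives \( n\le\mu \). Thus all letters of \( H \) are symmetric groups. By (B), each summand has at most one letter. The two bottom blocks then give summands \( \Sym_a \) and \( \Sym_b \) with \( a+b\le\mu \), contrary to (C).
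\qed

\section{Primitive maximal \( \X \)-subgroups}\label{Primitive}

We use the solvability of \( \Out(T) \) for simple \( T \), and the fact that \( 4 \) divides the order of every nonabelian simple group. In particular, \( 2\in\pi \) whenever \( \X \) contains a nonsolvable group. If \( n\ge5 \) and \( n>\mu \), it follows that no \( \X \)-group of degree \( n \) contains \( \Alt_n \).

A \textit{product structure} on \( \Omega \) is a set of \( l\ge2 \) partitions \( \Sigma_1,\dots,\Sigma_l \), each with the same number \( c\ge2 \) of parts, such that the natural map \( \Omega\to\Sigma_1\times\dots\times\Sigma_l \) is bijective. A primitive group \( H \) preserving a product structure induces a transitive group \( B \) on the set of partitions. The stabilizer of \( \Sigma_1 \) induces on \( \Sigma_1 \) a primitive group \( A \), the \textit{component}, and \( H\le A\up B \); see \cite[Chapter~5]{PS}. Conversely, \( A\up B \) is primitive if \( A \) is primitive and nonregular and \( B \) is transitive. Also, \( (A\up B)\up C=A\up(B\wr C) \).

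A primitive group is \textit{basic} if it preserves no product structure. By the O'Nan--Scott theorem \cite[Theorem~4.6]{Cam}, a basic group is affine, almost simple or diagonal. A \textit{diagonal} group has socle \( T^k \), with \( T \) nonabelian simple and \( k\ge2 \), acting on the cosets of the diagonal subgroup. The normalizer of this socle in the symmetric group is \( T^k.(\Out(T)\times\Sym_k) \). A subgroup of the normalizer containing \( T^k \) is primitive if and only if \( k=2 \) or it permutes the \( k \) factors primitively \cite[Section~4.5]{DM}.

We need the following facts on inclusions of primitive groups.

\begin{lemma}\label{Inclusions}
Let \( H\le K \) be primitive groups of degree \( n \) with \( \Alt_n\nleq K \).
\begin{enumerate}[{\normalfont (i)}]
\item If the socle of \( H \) is neither abelian nor simple, then \( K \) is not almost simple.
\item If \( H \) is diagonal, then \( H \) and \( K \) have the same socle.
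\item If \( H \) is almost simple and \( K \) is affine, then \( n=8 \) and the socle of \( H \) is \( \PSL_2(7) \).
\end{enumerate}
\end{lemma}
\begin{proof}
These statements are part of the solution of the inclusion problem \cite{LPS,Pr}. See also \cite{LPS2} and \cite[Section~5]{PrICM} for (i), \cite[Proposition~8.1]{Pr} for (ii), and \cite[Theorem~A]{Asch} for (iii).
\end{proof}

\begin{lemma}\label{Form}
\begin{enumerate}[{\normalfont (i)}]
\item Every nonaffine letter has the form \( C\up v \), where \( C \) is an almost simple or diagonal letter and \( v \) is a saturated word. If the letter is not basic, then \( v \) can be chosen nonempty.
\item A primitive diagonal group of degree \( n>\mu \) is a letter if and only if it satisfies {\normalfont (III)}.
\item If a group preserves a product structure, then each of its transitive minimal normal subgroups leaves every \( \Sigma_j \) invariant.
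\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a basic letter, take \( v \) empty. A nonbasic letter lies in a group \( A\up B \) with \( A,B\in\X \), so it equals this group. By (\ref{mono}), \( A \) is a letter and \( B \) is a nonempty word. If \( A \) were affine, then so would be \( A\up B \). Now apply induction to \( A \) and use (\ref{mono}) again.

(ii) Let \( P \) have socle \( T^k \). By Lemma~\ref{Inclusions}(ii), every \( \X \)-overgroup of \( P \) normalizes \( T^k \). So \( P \) is saturated if and only if \( T\in\X \) and \( P/T^k\in\m_\X(\Out(T)\times\Sym_k) \). The last condition means that \( P/T^k=O\times Q \), where \( O \) is a Hall \( \pi \)-subgroup and \( Q \) is saturated. Here \( Q \) is primitive: for \( k>2 \) because \( P \) is, and for \( k=2 \) because \( 2\in\pi \).

(iii) Otherwise the subgroup embeds in \( \Sym_l \), and its order is divisible by \( c^l \). But \( l! \) is not divisible by the \( l \)th power of any prime.
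\end{proof}

If \( N \) is the socle of a primitive almost simple group, then a point stabilizer \( N_\delta \) is nontrivial. This is a case of the Wielandt--Hartley theorem \cite[Section~5]{RSV}. The normalizer of \( N_\delta \) in \( N \) is then proper and invariant under the full point stabilizer, so it equals \( N_\delta \). Hence \( N \) has trivial centralizer in the symmetric group.

For the next two lemmas we fix the following notation. Let \( A \) be an almost simple or diagonal letter on \( \Delta \), with socle \( N \), and let \( \delta\in\Delta \). By the preceding paragraph and Lemma~\ref{Form}(ii), \( N \) is a minimal normal subgroup of \( A \) and is generated by the \( N \)-conjugates of \( N_\delta \). Let \( w \) be a word of degree \( k\ge2 \), and put \( W=A\up w \) and \( \alpha=(\delta,\dots,\delta) \). Then \( W \) is primitive, its socle \( M \) is a minimal normal subgroup, and
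\[ M=N_1\times\dots\times N_k,\qquad M_\alpha=R_1\times\dots\times R_k, \]
where \( N_i \) and \( R_i \) are copies of \( N \) and \( N_\delta \). Neither \( M \) nor \( M_\alpha \) is simple, so \( W \) is neither almost simple nor diagonal. By Lemma~\ref{Form}(i), it follows that
\begin{equation}\label{basic}
\text{all almost simple letters and all diagonal letters are basic.}
\end{equation}

\begin{lemma}\label{NoDiagonal}
A diagonal group contains neither \( W \) nor a primitive almost simple group of the same degree.
\end{lemma}
\begin{proof}
Suppose the contrary. Let \( T^r \) be the socle of the diagonal group, and let \( M \) denote the socle of the subgroup in either case. Then \( M \) is a direct power of a simple group \( S \), and \( |T|^{r-1} \) divides \( |M| \). If \( M\nleq T^r \), then \( M\cap T^r=1 \), and the perfect group \( M \) embeds in \( \Sym_r \). This is impossible because \( 4^{r-1} \) does not divide \( r! \). So \( M\le T^r \). The first projection \( \rho\colon T^r\to T \) is injective on point stabilizers.

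If \( M \) is simple, then \( M_\alpha\ne1 \) implies that \( \rho \) embeds \( M \) in \( T \). But \( |M|=|T|^{r-1}|M_\alpha|>|T| \). In the case of \( W \), the groups \( N_1^\rho \) and \( N_2^\rho \) are nontrivial and commute, so \( T \) contains \( S\times S \). Every prime divisor of \( |T| \) divides \( |S| \), so no nontrivial Sylow subgroup of \( T \) is cyclic. However, every simple group has a nontrivial cyclic Sylow subgroup \cite[Theorem~4.9]{KLST}.
\end{proof}

\begin{lemma}\label{Structures}
Suppose that \( W \) preserves a product structure \( \{\Sigma_1,\dots,\Sigma_l\} \). Then there is a block system \( \{I_1,\dots,I_l\} \) of \( w \) such that \( \Sigma_j \) partitions \( \Delta^k \) according to the values of the coordinates in \( I_j \).
\end{lemma}
\begin{proof}
By Lemma~\ref{Form}(iii), \( M \) acts on each \( \Sigma_j \). Let \( M_j \) be the stabilizer in \( M \) of the part containing \( \alpha \). Then \( |M:M_j|=c \), \( \bigcap_jM_j=M_\alpha \), and \( W_\alpha \) permutes the \( M_j \). Let \( M_{ij} \) be the projection of \( M_j \) to \( N_i \), and put
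\[ M_j^*=\prod_iM_{ij},\qquad Y=\bigcap_jM_j^*. \]
The subgroup \( Y \) contains \( M_\alpha \) and is normalized by the maximal subgroup \( W_\alpha \). Hence \( Y=M \) or \( Y=M_\alpha \). In the first case \( M_j\cap N_i \) is normal in \( M_{ij}=N_i \) and contains \( R_i \), for all \( i \). This gives \( M_j=M \), a contradiction. So \( Y=M_\alpha \), and
\[ c^l=|M:Y|\le\prod_j|M:M_j^*|\le\prod_j|M:M_j|=c^l. \]
Thus \( M_j=M_j^* \) for all \( j \). Furthermore, \( \bigcap_jM_{ij}=R_i \), so \( |\Delta|\le\prod_j|N_i:M_{ij}| \). Multiplying over \( i \), we see that each of these inequalities is an equality.

Fix \( i \). The subgroups \( M_{ij} \) different from \( N_i \) correspond to \( N \)-invariant partitions of \( \Delta \), and we have shown that \( \Delta \) maps bijectively onto their product. The \( i \)th copy of \( A_\delta \) lies in \( W_\alpha \), so \( A=NA_\delta \) permutes these partitions. It does so transitively, since otherwise the common refinement of the partitions in one orbit would be a nontrivial block system. By (\ref{basic}), there is only one partition. So \( M_{ij}=R_i \) for one value of \( j \), and \( M_{ij}=N_i \) for all others. The sets \( I_j=\{i\mid M_{ij}=R_i\} \) are permuted by \( W_\alpha \) and have the required property.
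\end{proof}

\begin{lemma}\label{AffineInSimple}
Let \( V=\mathbb F_p^e \), \( c=p^e \) and \( L\in\m_\X(\GL(V)) \). If an almost simple primitive \( \X \)-group \( C \) of degree \( c \) contains \( V\rtimes L \), then \( C\ge\Alt_c \).
\end{lemma}
\begin{proof}
Suppose not. The socle \( T \) of \( C \) is transitive of prime power degree. By R.~Guralnick's theorem \cite[Theorem~1]{Gur}, either \( (T,c) \) is one of
\[ (\PSL_2(11),11),\quad(M_{11},11),\quad(M_{23},23),\quad(\PSU_4(2),27), \]
or \( T=\PSL_r(q) \), with \( r \) prime, acts on the \( c=(q^r-1)/(q-1) \) points of a projective space. Since \( 2\in\pi \), the group \( L \) contains all scalars of \( 2 \)-power order. So for odd \( p \) it contains \( t=-1 \), an involution with exactly one fixed point.

In the four exceptional cases \( c\equiv3\pmod4 \), so \( t \) is an odd permutation. But \( C \) is even. Indeed, \( C=T \) in the first three cases. In the fourth, \( C \) lies in the Weyl group of type \( E_6 \), whose reflections act on the \( 27 \) lines as products of six transpositions.

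Thus \( C\le\PGaL_r(q) \). If \( p=2 \), then \( r=2 \), \( c\ge8 \) and \( q\equiv3\pmod 4 \). The Sylow \( 2 \)-subgroups of \( \PGaL_2(q) \) are then dihedral and cannot contain \( V \). So \( p \) is odd. If \( r\ge3 \), then \( t \) leaves a plane invariant. To see this, take the span of its fixed point \( x \) and a pair \( y,y^t \); if all such spans are lines, take any plane through \( x \). An involutory collineation of a plane fixes a line or a Baer subplane pointwise, a contradiction.

Hence \( r=2 \) and \( q=2^f \). The group \( V=[V,t] \) lies in the derived subgroup \( \PSL_2(q) \) of \( \PGaL_2(q) \), so it is cyclic. Therefore \( p=q+1 \), and \( L \) contains a scalar of order \( 2^f \). The order of a \( 2 \)-element of \( \PGaL_2(2^f) \) divides \( 2f \). So \( f=2 \), \( c=5 \) and \( T=\Alt_5 \), a contradiction.
\end{proof}

\textbf{Proof of Theorem~\ref{Letters}.}
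The first assertion is clear, so let \( n>\mu \). By Lemma~\ref{Form}, it suffices to consider affine groups, almost simple groups and the groups \( A\up w \). In the proofs of sufficiency, \( K \) denotes a saturated overgroup of \( P \). It is a letter.

\smallskip
\textit{Affine groups.} Let \( P=V\rtimes L \). If \( P \) is saturated, then \( p\in\pi \) and \( L\in\m_\X(\GL(V)) \). Suppose that \( L \) preserves a decomposition as in (I), and let \( B \) be the group induced on the summands. It is transitive because \( L \) is irreducible. Then \( P \) lies in the nonaffine \( \X \)-group \( \Sym(V_1)\up B \), which is impossible. So (I) is necessary.

Assume (I). If \( K \) is affine with socle \( U \), then \( VU \) is a normal \( p \)-subgroup of the primitive group \( PU \). It is therefore regular, so \( U=V \), and \( K=P \) by the maximality of \( L \).

Otherwise \( K=C\up v \) as in Lemma~\ref{Form}(i). The degree \( c \) of \( C \) is a prime power, so \( C \) is almost simple and \( c\ge5 \). Let \( \Sigma_1,\dots,\Sigma_l \) be the coordinate partitions, where \( l=1 \) if \( v \) is empty. By Lemma~\ref{Form}(iii), the abelian group \( V \) acts on each \( \Sigma_j \), and it induces a regular group there. Comparing orders gives \( V=V_1\oplus\dots\oplus V_l \), where \( V_j \) has order \( c \) and acts trivially on the other partitions. The group \( L \) permutes the \( V_j \), so \( c>\mu \) by (I).

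Let \( L_1 \) be the group induced on \( V_1 \) by its stabilizer in \( L \), and let \( B \) be the group induced on the summands. Then \( L\le L_1\wr B\le\GL(V) \). The maximality of \( L \) gives \( L=L_1\wr B \) and \( L_1\in\m_\X(\GL(V_1)) \). The component \( V_1\rtimes L_1 \) of \( P \) lies in \( C \). By Lemma~\ref{AffineInSimple}, \( C\ge\Alt_c \), contrary to \( c>\mu \).

\smallskip
\textit{Almost simple groups.} Let \( P \) have socle \( T \). The group \( N_{\Sym_n}(T)/T \) embeds in \( \Out(T) \), so it is solvable. If \( P \) is saturated, then \( P/T \) is a Hall \( \pi \)-subgroup of it, and \( P \) contains every \( \X \)-group that it normalizes. Together with (\ref{basic}), this gives (II).

Assume (II). Then \( K \) is basic, and it is not diagonal by Lemma~\ref{NoDiagonal}. If \( K \) is affine, then Lemma~\ref{Inclusions}(iii) and the Hall condition give \( P=\PGL_2(7) \) of degree \( 8 \). This group contains an \( 8 \)-cycle, whereas \( \AGL_3(2)\le\Alt_8 \). So \( K \) is almost simple, say with socle \( T_1 \). As \( K/T_1 \) is solvable, \( T\le T_1 \). Now (II) yields first \( T_1=T \) and then \( K=P \).

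\smallskip
\textit{Product actions.} Let \( P=A\up w \), where \( A \) is an almost simple or diagonal letter on \( \Delta \), and \( w=Q\wr u \) with \( Q \) a letter. If \( P=(A\up Q)\up u \) is saturated, then so are \( w \) and \( A\up Q \), by (\ref{mono}). Hence \( w \) satisfies (B), and \( a^b>\mu \) because \( A\up Q \) is not a full symmetric group.

Assume (IV). Suppose first that \( K \) is affine, and take \( \alpha=(\delta,\dots,\delta) \) as the origin. Since \( A_\delta \) fixes only \( \delta \), the fixed points of the linear group \( 1\times A_\delta\times\dots\times A_\delta \) form the set \( U=\Delta\times\{\delta\}\times\dots\times\{\delta\} \). So \( U \) is a subspace, and the first copy of \( A \) acts on it by affine maps. The translations of \( U \) form an \( \X \)-group normalized by \( A \). Being saturated, \( A \) contains them, although it has no nontrivial abelian normal subgroup. This is a contradiction.

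So \( K=C\up v \) as in Lemma~\ref{Form}(i). By Lemmas~\ref{Structures} and~\ref{Blocks}, \( w \) splits into segments \( w=w_1\wr w_2 \) such that
\[ A\up w_1\le C\quad\text{and}\quad w_2\le v \]
(if \( v \) is empty, take \( w_1=w \)). If \( w_1 \) is nonempty, then \( C \) has degree at least \( a^b>\mu \). This contradicts Lemma~\ref{Inclusions}(i) if \( C \) is almost simple, and Lemma~\ref{NoDiagonal} if \( C \) is diagonal. Hence \( A\le C \) and \( w\le v \). Both \( A \) and \( w \) are saturated, the latter by Theorem~\ref{Words}. Therefore \( |K|=|P| \).
\qed

\medskip

\textbf{Proof of Theorem~\ref{Extend}.}
In cases (i)--(iv), a transitive \( \X \)-overgroup of \( P+\Sym_1 \) is provided by \( \Sym_{k+1} \), \( \PSL_2(q)P \), \( \mathbb F_2^d\rtimes P \) and the group named in (iv), respectively.

Conversely, let \( K \) be such an overgroup. It is \( 2 \)-transitive, so \( 2\in\pi \). Its point stabilizer is \( P \), since \( P \) is saturated. If \( K \) is affine of even degree, then (iii) holds. If \( K \) is affine of odd degree, then the pairs \( \{x,-x\} \) are blocks for \( P \), so \( K=\Sym_3 \) and (i) holds.

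Otherwise \( K \) is almost simple, and we use the list of \( 2 \)-transitive groups \cite[Section~7.4]{Cam}. The natural actions of \( \Alt_{k+1} \) and \( \PSL_2(q) \) give (i) and (ii). Apart from the groups in (iv), the following possibilities remain.
\begin{itemize}
\item The socle is \( \PSL_r(q) \), \( r\ge3 \), acting on a projective space, or \( K=\Alt_7 \) acts on the \( 15 \) points of a projective space. The lines through the fixed point show that \( P \) is imprimitive.
\item \( K \) is of unitary, Suzuki or Ree type, including \( \PGaL_2(8) \) of degree \( 28 \). Then \( P \) has a nonabelian normal subgroup of prime power order, so it is imprimitive.
\item The socle and degree are \( (\PSL_2(11),11) \), \( (M_{11},11) \), \( (M_{11},12) \), \( (M_{22},22) \) or \( (M_{23},23) \). Then \( P \) is properly contained in \( \Sym_5 \), \( \PGaL_2(9) \), \( M_{11} \), \( \PGaL_3(4) \) or \( M_{22}.2 \), of degree \( 10 \), \( 10 \), \( 11 \), \( 21 \) or \( 22 \), respectively. This overgroup lies in \( \X \) because \( K \) does, so \( P \) is not saturated.
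\end{itemize}
None of these can occur, and the theorem follows.
\qed

\section{Applications}\label{Applications}

In this section we pass to the alternating groups and prove Corollaries~\ref{Submax} and~\ref{Pronormal}. For \( H\le\Sym_n \), put \( H^+=H\cap\Alt_n \).

\medskip

\textbf{Proof of Corollary~\ref{Submax}.}
The first assertion follows from Theorem~\ref{Words} and Wielandt's formula (\ref{aut}). For completeness we prove the nontrivial inclusion in (\ref{aut}). Let \( S \) be subnormal in \( G \) and \( K\in\m_\X(G) \). Choose \( H\in\m_\X(\Aut(S)) \) containing the image of \( N_K(S) \). Then \( F=H\cap S \) contains \( K\cap S \) and is normalized by \( N_K(S) \). Distinct \( K \)-conjugates of \( F \) therefore lie in distinct conjugates of \( S \), and so they commute. They generate an \( \X \)-group normalized by \( K \), which must lie in \( K \). Hence \( F=K\cap S \).

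Now let \( H \) and \( K \) be saturated with \( H^+=K^+=E \). If one of them equals \( E \), then \( H=K \). Otherwise \( H/E \) and \( K/E \) are maximal \( \X \)-subgroups of order \( 2 \) in \( N_{\Sym_n}(E)/E \). They are thus Sylow \( 2 \)-subgroups, so \( H \) and \( K \) are conjugate.

Finally, the class of \( E=H^+ \) splits if and only if \( N_{\Sym_n}(E)\le\Alt_n \), and this forces \( H=E \). Conversely, if \( H=E \) and \( 2\in\pi \), then \( N_{\Sym_n}(E)/E \) has odd order, so the normalizer lies in \( \Alt_n \).
\qed

\medskip

To produce subgroups that are \( \X \)-maximal in \( \Alt_n \), and not merely submaximal, we use the following condition.

\begin{lemma}\label{Five}
If a saturated group \( H \) of degree \( n \) contains five disjoint transpositions \( t_1,\dots,t_5 \), then \( H^+\in\m_\X(\Alt_n) \).
\end{lemma}
\begin{proof}
It suffices to prove that a saturated group \( K \) containing all products \( t_it_j \) contains the \( t_i \). Indeed, \( H \) is then the only saturated overgroup of \( H^+ \). We use induction on the degree of \( K \), which is at least \( 10 \).

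A primitive group of degree greater than \( 8 \) containing a product of two disjoint transpositions contains the alternating group \cite[Example~3.3.1]{DM}. So if \( K \) is primitive, it is the full symmetric group.

Otherwise let \( \Sigma \) be the orbit partition if \( K \) is intransitive, and a nontrivial block system if \( K \) is transitive. By the proof of Lemma~\ref{Necessary}, the kernel of \( K \) on \( \Sigma \) is a sum of saturated groups on the parts. We claim that it contains every \( t_it_j \). This is clear for orbits. A block moved by \( t_it_j \) would consist of one point moved by \( t_i \) and one moved by \( t_j \). For a third index \( h \), the element \( t_it_h \) would fix the second point and send the first outside the block, which is impossible.

So the support of each \( t_i \) lies in a part. If all supports lie in the same part, induction applies. If the supports of \( t_i \) and \( t_j \) lie in different parts, then \( t_it_j\in K \) implies \( t_i\in K \), and hence all five transpositions lie in \( K \).
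\end{proof}

\textbf{Proof of Corollary~\ref{Pronormal}.}
(i) Since \( \Sym_3\in\X \) implies \( \Sym_4\in\X \), we have \( \mu\ne3 \). If \( \mu\ge4 \), put \( P=\Sym_\mu \) and \( Q=\Sym_{\mu-1} \). If \( \mu\le2 \), let \( P \) and \( Q \) be letters of degrees \( p_0 \) and \( q \), where \( q\in\pi\setminus\{p_0\} \); saturated overgroups of the corresponding cycles will do. In both cases all words in \( P \) and \( Q \) satisfy (B), and \( P \) is a symmetric group if \( 2\in\pi \). Let \( P^{(i)} \) be the word consisting of \( i \) letters \( P \).

For every \( r\ge0 \) we construct an admissible sum \( F_r \) of degree \( r \), with no summands if \( r=0 \). Let \( r_0,r_1,\dots \) be the digits of \( r \) in the base equal to the degree of \( P \).
\begin{itemize}
\item If \( \mu\le2 \), take \( r_i \) copies of \( P^{(i)} \) for each \( i \). Conditions (A)--(C) are clear. Condition (D) holds because \( P \) is not extendable: either \( 2\notin\pi \), or \( P=\Sym_2 \) and \( 3\notin\pi \).
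\item If \( \mu\ge4 \), take \( P^{(i)}\wr\Sym_{r_i} \) for each \( i \) with \( r_i>0 \). Conditions (A) and (B) are clear. If two summands have the form \( u\wr\Sym_a \) and \( u\wr\Sym_b \) with \( 1\le a<b\le\mu \), then \( b=\mu \). As \( \Sym_\mu \) is not extendable, (C) and (D) hold.
\end{itemize}

Let \( d \) be the degree of \( P\wr Q \), and let \( j \) be the largest integer with \( 2^jd^{j+1}\le n \). For large \( n \) we have \( j\ge1 \). Consider the \( 2^j \) words
\[ P\wr Q\wr x_1\wr\dots\wr x_j,\qquad x_i\in\{P\wr Q,\ Q\wr P\}, \]
of degree \( d^{j+1} \). Take the sum of any nonempty set of them, and add the \( F_r \) that brings the degree up to \( n \). The displayed words have equal length, and no two differ only in the last letter. Each has \( Q \) in the second of at least four positions, whereas in a summand of \( F_r \) only the last letter can differ from \( P \). Hence the resulting sum \( H \) is admissible.

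If \( 2\notin\pi \), then \( H\le\Alt_n \). If \( 2\in\pi \), then \( H \) contains at least \( d\ge5 \) disjoint transpositions, and Lemma~\ref{Five} applies. In both cases \( H^+\in\m_\X(\Alt_n) \). By Corollary~\ref{Submax}, we obtain \( 2^{2^j}-1 \) pairwise nonconjugate subgroups. Since \( 2^j\ge(n/(2d^2))^{1/\log_2(2d)} \), this proves (i).

\smallskip
(ii) Let \( H \) be an admissible sum such that \( E=H^+ \) is pronormal in \( \Alt_n \). Choose one orbit for each distinct word of \( H \). If \( H\ne E \), discard one chosen orbit whose word contains an odd permutation. On the union of the \( s \) remaining orbits, \( E \) and \( H \) induce the same group.

Suppose that \( 2^s>n+1 \). Then two different sets of these orbits have the same total length. Removing common orbits, we get disjoint \( E \)-invariant sets \( \Omega_1 \), \( \Omega_2 \) of equal size. By Lemma~\ref{Blocks}, the groups induced on them by \( E \) are not permutation isomorphic. In particular \( |\Omega_1|\ge2 \), so some \( g\in\Alt_n \) interchanges \( \Omega_1 \) and \( \Omega_2 \). Both sets are invariant under \( \langle E,E^g\rangle \). Choose \( x \) in this group with \( E^g=E^x \). Then \( gx^{-1} \) normalizes \( E \) and maps \( \Omega_1 \) to \( \Omega_2 \), a contradiction.

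By (A), it follows that \( H \) has at most \( (p_0-1)(1+\log_2(n+1)) \) summands. By a theorem of L.~Pyber and A.~Shalev \cite{PySh}, there are at most \( \exp(O(\log^2k)) \) conjugacy classes of primitive groups of degree \( k \). A word of degree at most \( n \) has at most \( \log_2n \) letters, and their degrees \( k_i \) satisfy \( \sum\log^2k_i\le\log^2n \). Choosing first the degrees and then the letters, we find at most \( \exp(O(\log^2n)) \) such words. So there are at most \( \exp(O(\log^3n)) \) possibilities for \( H \), and each gives at most two classes in \( \Alt_n \).
\qed

\section{Concluding remarks}

The decomposition of a maximal solvable subgroup of \( \Sym_n \) into direct and wreath products of primitive groups goes back to Jordan \cite{Jor}, and Lemma~\ref{Necessary} follows his reasoning. The converse is harder for a general class, since a primitive overgroup need no longer be affine. It is controlled by another of Jordan's theorems, Lemma~\ref{Jordan}. As a result, Theorem~\ref{Words} depends on \( \X \) only through \( p_0 \), \( \mu \), the letters and their transitive extensions.

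Theorem~\ref{Letters} rests on the work of Liebeck, Praeger and Saxl \cite{LPS}, Praeger \cite{Pr} and M.~Aschbacher \cite{Asch} on overgroups of primitive groups. Lemmas~\ref{NoDiagonal}--\ref{AffineInSimple} can also be extracted from those papers; we have given direct proofs of the cases needed. The proof of Lemma~\ref{Structures} uses the method of Cartesian systems of subgroups presented in \cite{PS}. Saturation removes the irregular inclusions between affine and almost simple groups, such as \( \PSL_2(7)<\AGL_3(2) \) and \( 23{:}11<M_{23} \). This is why case (I) has no sporadic exceptions.

We have not decided in every case which submaximal \( \X \)-subgroups of \( \Alt_n \) are \( \X \)-maximal. Lemma~\ref{Five} gives only a sufficient condition, although the number five in it is best possible. Indeed, if \( \PSL_2(7)\in\X \) and \( \mu<8 \), then \( \Sym_2\wr\Sym_4 \) is saturated, but its even part is a proper subgroup of \( \AGL_3(2) \). The main part of Wielandt's problem that remains concerns the groups of Lie type, and it includes the linear groups in Theorem~\ref{Letters}(I).

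\end{document}
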